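\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\er}{\hfill$\Diamond$}

\title{Staircases in Hirzebruch surfaces from two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
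\keywords{symplectic embeddings, infinite staircases, cuspidal curves}
\subjclass[2020]{53D05, 14C20}

\begin{document}

\begin{abstract}
Magill and McDuff showed that a shift and a reflection generate infinitely
many families of staircases in the ellipsoid embedding functions of Hirzebruch
surfaces. We give a short proof of their theorem. For each staircase, the
symplectic class is a positive combination of two algebraic curves: a nodal
anticanonical curve, and a curve that represents the blocking class. A weighted
B\'ezout inequality then bounds the embedding function by a hyperbola that
passes through every step. This covers all the staircases but one, which is
settled by a direct estimate. The same two curves show that the steps are
exceptional classes. The proof needs neither Cremona moves nor the theory of
overshadowing classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

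\subsection{Overview}

For $0\le b<1$, let $H_b$ be the one-point blowup of $\C P^2$ in which the line
$L$ has area $1$ and the exceptional curve $E_0$ has area $b$. For $z\ge1$, let
$c_b(z)$ be the infimum of the numbers $\lambda$ such that the ellipsoid
$E(1,z)$ embeds symplectically in $H_b$ once the form on $H_b$ is multiplied by
$\lambda$. Comparing volumes gives
\[
 c_b(z)\ge V_b(z):=\sqrt{z/(1-b^2)}.
\]
One says that $H_b$ has an {\bf infinite staircase} if $c_b$ has infinitely
many nonsmooth points above the graph of $V_b$. By \cite{CHMP}, such points can
accumulate only at the root $z=\acc(b)>1$ of
\begin{equation}\label{eq:acc}
 z+2+\frac1z=\frac{(3-b)^2}{1-b^2}.
\end{equation}
The least value of this root is $a_{\min}:=3+2\sqrt2$.

The first staircase, at $b=0$, was found by McDuff--Schlenk \cite{McSc}.
Bertozzi et al.\ \cite{BHM} constructed three infinite families
$\Ss^U,\Ss^L,\Ss^E$ of staircases and observed that they are related by the
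{\bf shift} $S(z)=6-1/z$ and the {\bf reflection} $R(z)=(6z-35)/(z-6)$.
The main result of Magill--McDuff \cite{MM} is as follows; the precise form is
Theorem~\ref{thm:main}.

\begin{thm}[Magill--McDuff]
For all $i\ge0$ and $\delta\in\{0,1\}$, the transformation $S^iR^\delta$ takes
$\Ss^U$ to a staircase family.
\end{thm}

There are two things to prove: that the proposed steps are exceptional classes,
and that no other exceptional class gives a stronger obstruction at a step.
In \cite{MM} the first is done by Cremona reduction, building on the
reductions in \cite{BHM}. The second starts from the recognition theorem
\cite[Thm.~51]{BHM}, which leaves finitely many possible ``overshadowing
classes'' for each staircase. These are then excluded by a slope estimate and a
divisibility argument. The classification of staircases in \cite{MMW,MPW}
relies on this analysis. Almost toric fibrations have since given another way
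to realize the step classes \cite{McSi,Ma} and to construct ascending
staircases \cite[Thm.~D]{Ma}. For the descending staircases, we know of no
earlier proof that avoids overshadowing classes.

Our proof takes place on a single complex surface $X$, the blowup of $\C P^2$
at a smooth point of a nodal cubic. Let $N\subset X$ be the strict transform of
the cubic. Each staircase has a blocking class, which we represent by an
irreducible curve $B\subset X$. We show that
\[
 L-bE_0=\beta[B]+\gamma[N]\qquad\text{with }\beta,\gamma>0 .
\]
Intersecting any other curve with $B$ and $N$ then gives
\begin{equation}\label{eq:idea}
 c_b(z)\le\frac{z}{\beta\,\nu_z(B)+\gamma\,(1+z)}
\end{equation}
at the steps, provided that $B$ and $N$ do not themselves obstruct. Here
$\nu_z$ is a weighted order of vanishing at the node of $N$. The linear
relation that ties the steps to their blocking class says precisely that their
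obstructions attain the bound \eqref{eq:idea}. The same relation shows that the
steps are exceptional classes. The proviso is elementary to check, and we do so
for every staircase except the first descending one in $\Ss^U$ itself. That
staircase was already treated separately in \cite{MM}, by citing \cite{BHM}.
We give a direct argument for it in \S\ref{ss:last}.

\begin{rmk}[Sources of the ideas]
The coordinates, seeds and quadratic form used below come from \cite{MM}, and
adjacency comes from \cite{MMW}. Monomial valuations and the nodal cubic are
used for $\C P^2$ by Dumnicki et al.\ \cite{DHKRS}, and Evans \cite{Ev} turns
the resulting weighted Seshadri constants into ellipsoid embeddings. Cuspidal
curves that meet a nodal anticanonical curve only at its node are central to
the work of McDuff--Siegel \cite{McSi}, whose Theorem~F realizes all perfect
classes by algebraic curves. Opshtein \cite{Op} constructs ellipsoids by
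writing the symplectic class as a positive combination of curves. The
contribution here is to use $B$ and $N$ together, noting that both are
orthogonal to every step. \er
\end{rmk}

\subsection{Main results}\label{ss:main}

We first recall how $c_b$ is computed. Let $p\ge q\ge1$ be coprime. Starting
from the pair $(q,p)$, record the smaller entry and subtract it from the
larger. Repeat this, and stop after recording $1$ at the pair $(1,1)$. The
recorded numbers $W_1,\dots,W_r$ form the {\bf weight expansion} of $p/q$, and
satisfy $\sum W_j=p+q-1$ and $\sum W_j^2=pq$. A class
\[
 \bE=dL-mE_0-\textstyle\sum_{j=1}^r m_jE_j
\]
in the $(r+1)$-fold blowup of $\C P^2$ is {\bf exceptional} if
$\bE\cdot\bE=-1$, $c_1(\bE)=1$, and $\bE$ is represented by a symplectically
embedded sphere. If $d>0$, then $0\le m\le d$, and the {\bf obstruction} given
by $\bE$ is
\[
 \mu_{\bE,b}(p/q):=\frac{\sum m_jW_j}{q\,(d-mb)} .
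\]
Apart from textbook facts on complex surfaces, we use only the following three
general results.
\begin{itemize}
\item[(F1)] For $z=p/q$, the number $c_b(z)$ is the supremum of $V_b(z)$ and
 the numbers $\mu_{\bE,b}(z)$, where $\bE$ is exceptional with $d>0$
 (\cite{Mc,CG}; see \cite[\S2.1]{BHM}).
\item[(F2)] Distinct exceptional classes have nonnegative intersection number
 \cite[Prop.~1.2.12]{McSc}.
\item[(F3)] The function $c_b$ is continuous, and is piecewise linear near each
 point where $c_b>V_b$ \cite[Prop.~2.1]{CHMP}.
\end{itemize}
The class $\bE$ is {\bf live} at $(z,b)$ if $c_b(z)=\mu_{\bE,b}(z)>V_b(z)$.

To a vector $\bx=(p,q,\tau)\in\R^3$ we attach the {\bf center} $p/q$ and the
degree coordinates
\begin{equation}\label{eq:dm}
 d=\tfrac18\bigl(3(p+q)+\tau\bigr),\qquad m=\tfrac18(p+q+3\tau).
\end{equation}
Thus $3d-m=p+q$ and $3m-d=\tau$. (In \cite{MM}, $\tau$ is written $\eps t$ with
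$\eps=\pm1$ and $t>0$.) We call $\bx$ {\bf integral} if $d,m,p,q$ are integers
and $p,q$ are coprime. We call it {\bf quasi-perfect} if in addition
$p\ge q\ge1$ and $d^2-m^2=pq-1$. In that case $d>0$, and we identify $\bx$ with
the class $dL-mE_0-\sum W_jE_j$, which has square $-1$ and Chern number $1$.
It is {\bf perfect} if this class is exceptional. Its obstruction at its center
is
\begin{equation}\label{eq:mu}
 \mu_{\bx,b}(p/q)=\frac p{d-mb}.
\end{equation}
It is {\bf center-blocking} if this exceeds $V_b(p/q)$ for some $b$ with
$\acc(b)=p/q$.

\begin{definition}
A {\bf pre-staircase} with recursion parameter $t$ is a sequence
$(\bx_k)_{k\ge0}$ of integral vectors such that $d_k^2-m_k^2=p_kq_k-1$ and
\begin{equation}\label{eq:rec}
 \bx_{k+1}=t\,\bx_k-\bx_{k-1},
\end{equation}
and whose {\bf steps} $\bx_k$, $k\ge2$, are quasi-perfect with strictly
monotone centers $z_k=p_k/q_k$. The terms $\bx_0,\bx_1$ are its {\bf seeds}.
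It is {\bf associated to} $\bB=(p_B,q_B,\tau_B)$ if, for all $k\ge0$,
\begin{equation}\label{eq:assoc}
 d_kd_B-m_km_B=\begin{cases}p_kq_B&\text{when the centers ascend,}\\
 q_kp_B&\text{when the centers descend.}\end{cases}
\end{equation}
\end{definition}

Equation \eqref{eq:assoc} is the linear relation of \cite{MM}, rewritten by
means of $3d=p+q+m$. For $n\ge0$, put $t_n=2n+3$ and
\[
 \bB_n=(t_n+3,\,1,\,t_n),\qquad \bE_\ell=(1,1,2),\qquad \bE_u=(-5,-1,2).
\]
The family $\Ss^U$ consists of the classes $\bB_n$ and the following solutions
of \eqref{eq:rec} with $t=t_n$:
\[
 \Ss_{\ell,n}\ (n\ge1),\text{ with seeds }\bE_\ell,\bB_{n-1};\qquad
 \Ss_{u,n}\ (n\ge0),\text{ with seeds }\bE_u,\bB_{n+1}.
\]
The symmetries act linearly by
\[
 S(p,q,\tau)=(6p-q,\,p,\,-\tau),\qquad R(p,q,\tau)=(6p-35q,\,p-6q,\,-\tau).
\]
For $T=S^iR^\delta$, the family $T^\sharp(\Ss^U)$ consists of the vectors
$T\bB_n$ and the sequences $T\Ss_{\bullet,n}$, $\bullet=\ell,u$. By linearity,
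it is generated by the $T\bB_n$ together with $T\bE_\ell$ and $T\bE_u$. As in
\cite{MM}, the vector $R\bB_0=(1,0,-3)$, with center $\infty$ and
$(d,m)=(0,-1)$, is admitted as a formal blocking class.

\begin{thm}\label{thm:main}
Let $T=S^iR^\delta$ with $i\ge0$, $\delta\in\{0,1\}$, and put
$\eps=(-1)^{i+\delta}$.
\begin{itemize}
\item[\rm(i)] Each $T\Ss_{\bullet,n}$ is a pre-staircase with recursion
 parameter $t_n$, is associated to $T\bB_n$, and has $\eps\tau_k>0$ for all $k$.
 If $\delta=0$, the centers of the $T\bB_n$ increase, $T\Ss_{\ell,n}$ ascends,
 $T\Ss_{u,n}$ descends, and the steps have centers in $(S^i(7),S^i(\infty))$.
 If $\delta=1$, these three directions are reversed, and the steps have centers
 in $(S^i(6),S^i(7))$.
\item[\rm(ii)] All the steps are perfect. Apart from $R\bB_0$, all the $T\bB_n$
 are perfect and center-blocking.
\item[\rm(iii)] For each $T\Ss_{\bullet,n}$, the limit $b=\lim m_k/d_k$ lies in
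 $[0,1)$, and every step $\bx_k$ is live at $(z_k,b)$. The surface $H_b$ has an
 infinite staircase that accumulates at $z_\infty=\lim z_k=\acc(b)$, and
 $c_b(z_\infty)=V_b(z_\infty)$.
\end{itemize}
\end{thm}

Parts (i) and (iii) give Theorems~1.2.4 and~1.2.6 of \cite{MM}.\footnote{We use
the numbering of the arXiv version dated December 2021. There the interval for
$\delta=1$ is printed with its indices lowered by one; the interval intended is
the image of $(7,\infty)$ under $T$, as above.} There liveness is asserted for
large $k$, while here it holds for all $k\ge2$. The three parts are proved in
\S\ref{sec:num}, \S\ref{sec:perf} and \S\ref{sec:live} respectively.

\section{The numerics of the families}\label{sec:num}

We encode the numerical conditions by two bilinear forms that the symmetries
preserve up to sign. It then suffices to check these conditions for $\Ss^U$.

\subsection{Two invariant forms}

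Define
\[
 \ip\bx{\bx'}=\tau\tau'-pp'-qq'+3(pq'+qp'),\qquad [\bx,\bx']=pq'-qp'.
\]
Substituting \eqref{eq:dm} gives
\begin{equation}\label{eq:dd}
 dd'-mm'=\tfrac12(pq'+qp')-\tfrac18\ip\bx{\bx'}.
\end{equation}
Hence $d^2-m^2=pq-1$ if and only if $\ip\bx\bx=8$. Also, the two cases of
\eqref{eq:assoc} read $\ip{\bx_k}\bB=4[\bB,\bx_k]$ and
$\ip{\bx_k}\bB=-4[\bB,\bx_k]$. We call $\bx,\bx'$ {\bf adjacent} if
$\ip\bx{\bx'}=4\,|[\bx,\bx']|$. By \eqref{eq:dd}, this is equivalent to
\begin{equation}\label{eq:adj}
 dd'-mm'=\min(pq',qp').
\end{equation}

\begin{lemma}\label{lem:sym}
Both $S$ and $R$ preserve $\ip\cdot\cdot$, integrality and adjacency. The form
$[\cdot,\cdot]$ is preserved by $S$ and changes sign under $R$.
\end{lemma}
\begin{proof}
On $(p,q)$ the two maps preserve $p^2-6pq+q^2$ and have determinants $1$ and
$-1$. A vector with integer entries has integer $d,m$ exactly when $8$ divides
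$p+q+3\tau$, and both maps send this number to its negative modulo $8$.
\end{proof}

\begin{lemma}\label{lem:null}
Suppose that $\bx$ has $p>q>0$, $m\ge0$ and $\ip\bx\bx=0$. Then $d>0$, and
$b=m/d$ satisfies $0\le b<1$, $\acc(b)=p/q$ and $V_b(p/q)=d/q$.
\end{lemma}
\begin{proof}
We have $3d-m=p+q$ and $d^2-m^2=pq$, so $d>m$. Now substitute $3-b=(p+q)/d$ and
$1-b^2=pq/d^2$ in \eqref{eq:acc} and in the formula for $V_b$.
\end{proof}

\subsection{The steps and their limit}

Let $t\ge3$, and let $\rho>1$ satisfy $\rho+1/\rho=t$. Every real solution of
$y_{k+1}=ty_k-y_{k-1}$ has the form
\begin{equation}\label{eq:sol}
 y_k=y_\infty\rho^k+(y_0-y_\infty)\rho^{-k},\qquad
 y_\infty=\frac{y_1-y_0/\rho}{\rho-1/\rho}=\frac{y_2-y_1/\rho}{\rho^2-1}.
\end{equation}
Since $y_{k+1}-y_k=(t-2)y_k+(y_k-y_{k-1})$, we also see that
\begin{equation}\label{eq:pos}
 y_2>0\ \text{ and }\ y_2\ge y_1\quad\Longrightarrow\quad
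 y_k>0\ \text{ for }2\le k\le\infty .
\end{equation}
For a solution of \eqref{eq:rec} we likewise put
$\bx_\infty=\lim\rho^{-k}\bx_k$, with coordinates $p_\infty,q_\infty,\dots$ and
center $z_\infty$.

\begin{lemma}\label{lem:base}
Let $(\bx_k)$ be $\Ss_{\ell,n}$ (upper signs) or $\Ss_{u,n}$ (lower signs), and
put $t=t_n$.
\begin{itemize}
\item[\rm(i)] For $0\le k<\infty$, the vector $\bx_k$ is integral, and
\[
 \ip{\bx_k}{\bx_k}=8,\qquad \ip{\bx_k}{\bB_n}=\pm4[\bB_n,\bx_k],\qquad
 [\bx_{k+1},\bx_k]=\pm t .
\]
\item[\rm(ii)] For $2\le k\le\infty$ we have $q_k>0$, $\tau_k>0$, $z_k>7$ and
 $0<\pm[\bB_n,\bx_k]<2q_k$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The vectors $\bE_\ell,\bE_u,\bB_n$ are integral and have square $8$. For
any $\bx$,
\[
 \ip\bx{\bB_n}=t(\tau-p+3q)+8q,\qquad [\bB_n,\bx]=(t+3)q-p .
\]
The values of this pair are
\begin{equation}\label{eq:seeds}
 (4t+8,\ t+2)\text{ at }\bE_\ell,\qquad (4t-8,\ 2-t)\text{ at }\bE_u,\qquad
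 (8,\ \pm2)\text{ at }\bB_{n\mp1}.
\end{equation}
So the second identity holds for the seeds, and hence for all $k$. Replacing
$t$ by $t\mp2$ in \eqref{eq:seeds} gives $\ip{\bx_0}{\bx_1}=4t$. The identities
$\ip{\bx_k}{\bx_k}=8$ and $\ip{\bx_k}{\bx_{k+1}}=4t$ now follow together by
induction. The number $[\bx_{k+1},\bx_k]$ is independent of $k$, and equals
$\pm t$ for $k=0$. In particular, $\gcd(p_k,q_k)$ divides $t$. But
$q_{k+1}\equiv-q_{k-1}\pmod t$ and $|q_0|=|q_1|=1$, so $q_k$ is prime to $t$.
Thus $\bx_k$ is integral.

(ii) Apply \eqref{eq:pos} to the following linear functions of $\bx_k$,
recalling that $t\ge5$ for $\Ss_{\ell,n}$.
\[
\begin{array}{c|cc}
 \Ss_{\ell,n}&k=1&k=2\\ \hline
 q&1&t-1\\
 \tau&t-2&t^2-2t-2\\
 p-(t+2)q&-1&1\\
 (t+3)q-p&2&t-2
\end{array}
\qquad\quad
\begin{array}{c|cc}
 \Ss_{u,n}&k=1&k=2\\ \hline
 q&1&t+1\\
 \tau&t+2&t^2+2t-2\\
 p-(t+4)q&1&1\\
 (t+5)q-p&0&t
\end{array}
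\]
We get $q_k,\tau_k>0$, with $z_k\in(t+2,t+3)$ in the first case and
$z_k\in(t+4,t+5)$ in the second. Since $[\bB_n,\bx_k]=q_k(t+3-z_k)$, this
proves (ii).
\end{proof}

\begin{prop}\label{prop:num}
Theorem~\ref{thm:main}\,{\rm(i)} holds, and every $T\bB_n\ne R\bB_0$ is
quasi-perfect. Moreover, let $(\bx_k)=T\Ss_{\bullet,n}$, and let $\bB=T\bB_n$
have center $a$. Then $\ip{\bx_\infty}{\bx_\infty}=0$, and for $2\le k\le\infty$
the vector $\bx_k$ is adjacent to $\bB$ and satisfies
\begin{equation}\label{eq:close}
 q_k>0,\qquad \eps\tau_k>0,\qquad z_k>a_{\min},\qquad
 0<|p_B-q_Bz_k|<2\cdot5^{-i}.
\end{equation}
For finite $k\ge2$ we have $z_k<z_\infty<a$ in the ascending case, and
$a<z_\infty<z_k$ in the descending case.
\end{prop}
\begin{proof}
If $q>0$ and $p/q>7$, then $R$ increases $q$ and moves the center into $(6,7)$.
If $q>0$ and $p/q>a_{\min}$, then $S$ multiplies $q$ by more than $5$ and keeps
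the center above $a_{\min}$. So for a vector with $q>0$ and center above $7$,
the map $T$ multiplies $q$ by at least $5^i$ and gives a center in the interval
named in the theorem. This applies to the vectors in Lemma~\ref{lem:base}(ii)
and to $\bB_n$ for $n\ge1$. The remaining vectors $T\bB_0\ne R\bB_0$ all have
the form $S^j\bB_0$, because $SR\bB_0=\bB_0$, so they too have $q>0$ and center
above $a_{\min}$.

The map $T$ multiplies $\tau$ by $\eps$ and $[\cdot,\cdot]$ by $(-1)^\delta$,
and for vectors with $q>0$ the sign of $[\cdot,\cdot]$ gives the order of the
centers. All the claims now follow from Lemmas~\ref{lem:sym} and~\ref{lem:base}
and the equality $[\bB_{n+1},\bB_n]=2$. In particular, the last bound in
\eqref{eq:close} holds because $|p_B-q_Bz_k|=|[\bB,\bx_k]|/q_k$, and $T$ leaves
the numerator unchanged.
\end{proof}

\begin{rmk}
In \cite{BHM} the family $\Ss^U$ is described by continued fractions. To
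compare the two descriptions, note that the centers of $\Ss_{\ell,n}$ satisfy
$z_1=t+1$, $z_2=[t+2;t-1]$ and $z_{k+2}=[t+2;t-2,z_k]$, while the $(k+1)$st
center of $\Ss_{u,n}$ is $[t+4;z_k]$. (For $n=0$, define $z_k$ by the same
recursion.) The last two identities are linear in $(p_k,q_k)$, so it suffices
to check them for $k=0,1$. By \cite[Cor.~60]{BHM}, the images of these centers
under $R$ and $S$ are those of the families called $\Ss^L$ and $\Ss^E$. We do
not use these descriptions. \er
\end{rmk}

\section{The classes are perfect}\label{sec:perf}

We show that the property of being represented by a cuspidal curve passes from
a class to any adjacent class.

\subsection{Curves through the node}

As in the introduction, $X$ is the blowup of $\C P^2$ at a smooth point of an
irreducible nodal cubic, and $N$ is the strict transform of the cubic. Its
class $3L-E_0$ is ample, and its node $o$ does not lie on $E_0$. Fix
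holomorphic coordinates $\xi,\zeta$ at $o$ in which $N=\{\xi\zeta=0\}$. If an
effective divisor $Z$ has local equation $f=\sum c_{jl}\xi^j\zeta^l$, put
\[
 \nu_z(Z)=\min\{\,j+zl\ |\ c_{jl}\ne0\,\},\qquad z>0 .
\]
This is additive in $Z$, and $\nu_z(N)=1+z$. For each $z$, equip
$H_2(X;\R)\oplus\R$ with the form
\[
 (A,s)\cdot(A',s')=A\cdot A'-ss'/z ,
\]
which has signature $(1,2)$, and write $\wh Z=([Z],\nu_z(Z))$. Both the form
and $\wh Z$ depend on $z$. The first lemma is the usual weighted B\'ezout
inequality.

\begin{lemma}\label{lem:bez}
If $z=p/q$ and the effective divisors $Z,Z'$ have no common component, then
$\wh Z\cdot\wh Z'\ge0$.
\end{lemma}
\begin{proof}
Pull back the two germs at $o$ by $(\xi,\zeta)\mapsto(\xi^q,\zeta^p)$. This
multiplies their local intersection number by $pq$, and the new germs have
multiplicities $q\nu_z(Z)$ and $q\nu_z(Z')$. Hence
$pq\,(Z\cdot Z')\ge q^2\nu_z(Z)\nu_z(Z')$.
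\end{proof}

Now let $z=p/q\ge1$ be in lowest terms. Give $\xi,\zeta$ the weights $q,p$, so
that $q\nu_z(Z)$ is the least weight of a monomial in $f$. Blow up $o$. If the
current coordinates $\xi,\zeta$ have weights $\alpha<\alpha'$, pass to the
coordinates $\xi,\zeta/\xi$, of weights $\alpha,\alpha'-\alpha$, and blow up
their origin; proceed symmetrically if $\alpha>\alpha'$. Stop after blowing up
the point where both weights are $1$. At the $j$th point the smaller weight is
$W_j$. We obtain a surface $\pi:X_z\to X$, and we let $E_1,\dots,E_r$ be the
total transforms of the exceptional curves.

These coordinate changes are monomial and preserve weights. So the order of a
function along the last curve $E_r$ is its least weight. Therefore $E_r$ has
coefficient $q\nu_z(Z)$ in $\pi^*Z$. It has coefficient $W_j$ in $E_j$, since
the $j$th exceptional curve is cut out by the coordinate of smaller weight.

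\begin{lemma}\label{lem:RR}
Let $\bE=dL-mE_0-\sum m_jE_j$ be an integral class with $d>0$,
$\bE\cdot\bE=-1$ and $c_1(\bE)=1$. Then $X$ contains an effective divisor $Z$
in the class $dL-mE_0$ with $q\nu_z(Z)\ge\sum m_jW_j$.
\end{lemma}
\begin{proof}
On $X_z$ we have $\chi(\bE)=1$ by Riemann--Roch. Also
$h^2(\bE)=h^0(K-\bE)=0$, because $(K-\bE)\cdot L<0$ and $L$ is nef. So $\bE$
is the class of an effective divisor. If $Z$ is its image in $X$, this divisor
equals $\pi^*Z-\sum m_jE_j$. The claim says that the coefficient of $E_r$ in it
is nonnegative.
\end{proof}

\begin{definition}
An irreducible curve $C\ne N$ in $X$ {\bf realizes} the vector $\bx$ if
$[C]=dL-mE_0$ and $\nu_z(C)=\min(p,qz)$ for all $z>0$.
\end{definition}

For example, $E_0$ realizes $R\bB_0$. A realized quasi-perfect class has
$m=C\cdot E_0\ge0$, since $d>0$ forces $C\ne E_0$.

\begin{lemma}\label{lem:cusp}
Let $\bx$ be quasi-perfect with center $z$, and let $Z$ be an effective divisor
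in the class $dL-mE_0$ with $\nu_z(Z)\ge p$. If $Z$ does not contain $N$, then
$Z$ realizes $\bx$, and $\bx$ is perfect.
\end{lemma}
\begin{proof}
Since $\nu_z(Z)\ge p$, the functions $f(\xi,0)$ and $f(0,\zeta)$ vanish to
order at least $p$ and $q$. But $Z\cdot N=3d-m=p+q$. So these orders are exact,
$Z$ meets $N$ only at $o$, and
\[
 f=c\,\xi^p+c'\zeta^q+(\text{terms of weight}>pq),\qquad cc'\ne0 .
\]
This gives $\nu_{z'}(Z)=\min(p,qz')$ for every $z'>0$. A germ of this shape has
multiplicity $\min(p,q)$. It is smooth if $p=q=1$. Otherwise its strict
transform meets the exceptional curve only at the next point to be blown up,
and has the same shape for the new weights. Hence the germ is reduced and
irreducible, with multiplicities $W_1,\dots,W_r$.

As $N$ is ample, every component of $Z$ passes through $o$. So $Z$ is reduced
and irreducible. Its strict transform in $X_z$ lies in the class $\bx$, and by
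adjunction it is a smooth rational curve of square $-1$.
\end{proof}

\subsection{Adjacent classes}

Let $\bx$ be a real vector with $p,q>0$. Take $z=p/q$ and put
$\wh\bx=(dL-mE_0,\,p)$. Let $B$ be a curve that realizes a vector $\bB$ with
center $a$. Equations \eqref{eq:dd}, $3d-m=p+q$ and \eqref{eq:adj} give
\begin{equation}\label{eq:orth}
 \wh\bx\cdot\wh\bx=-\tfrac18\ip\bx\bx,\qquad \wh\bx\cdot\wh N=0,\qquad
 \wh\bx\cdot\wh B=0\ \text{ if $\bx$ is adjacent to $\bB$}.
\end{equation}
Further, for every $z>0$,
\begin{equation}\label{eq:NB}
 \wh N\cdot\wh N=6-z-\frac1z,\qquad
 \wh N\cdot\wh B=\begin{cases}p_B-q_Bz&\text{if }z\le a,\\
 q_B-p_B/z&\text{if }z\ge a.\end{cases}
\end{equation}
In particular, $\wh N\cdot\wh B>0$ when $z\ne a$.

\begin{prop}\label{prop:adj}
A quasi-perfect class $\bx$ with center $z$ is realized and perfect if either
\begin{itemize}
\item[\rm(i)] $z+1/z<6$, or
\item[\rm(ii)] $\bx$ is adjacent to a realized vector $\bB$ that has
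 $\tau_B\ne0$ and center $a\ne z$.
\end{itemize}
\end{prop}
\begin{proof}
Lemma~\ref{lem:RR} gives an effective divisor $Z$ with $\wh Z=\wh\bx+(0,s)$ for
some $s\ge0$. By Lemma~\ref{lem:cusp}, it suffices to show that the coefficient
$j$ of $N$ in $Z$ is zero. By \eqref{eq:orth} we have $\wh Z\cdot\wh N\le0$,
and in case (ii) also $\wh Z\cdot\wh B\le0$.

In case (i), Lemma~\ref{lem:bez} gives $j\wh N^2\le\wh Z\cdot\wh N\le0$. Since
$\wh N^2>0$, we get $j=0$.

In case (ii), let $l$ be the coefficient of $B$ in $Z$. Applying
Lemma~\ref{lem:bez} to $Z-jN-lB$ gives
\[
 j\,\wh N\cdot\wh B\le-l\,\wh B^2,\qquad l\,\wh N\cdot\wh B\le-j\,\wh N^2 .
\]
If $j>0$, the first inequality forces $l>0$, and multiplying the two gives
$(\wh N\cdot\wh B)^2\le\wh N^2\wh B^2$. On the other hand, $\wh N$ and $\wh B$
are independent because $\tau_B\ne0$. So they form a basis of
$\wh\bx^{\perp}$. Since $\wh\bx\cdot\wh\bx=-1$, this plane has signature
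$(1,1)$, and their Gram determinant is negative. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:perf}
All the vectors $T\bB_n$ and all the steps are realized, and
Theorem~\ref{thm:main}\,{\rm(ii)} holds.
\end{prop}
\begin{proof}
The class $\bE=S^{i+\delta}\bE_\ell$ is quasi-perfect, since $S$ preserves the
condition $p\ge q\ge1$. It has $p^2-6pq+q^2=-4$, so it is realized by
Proposition~\ref{prop:adj}(i). Because $R\bE_u=S\bE_\ell$, it equals
$T\bE_\ell$ if $\delta=0$ and $T\bE_u$ if $\delta=1$. By \eqref{eq:seeds}, it
is therefore adjacent to each $T\bB_n$ and has a different center.
Proposition~\ref{prop:adj}(ii) now shows that each $T\bB_n\ne R\bB_0$ is
realized and perfect, and $R\bB_0$ is realized by $E_0$. By
Proposition~\ref{prop:num}, a second application gives the same conclusion for
the steps.

It remains to show that $\bB=(p,q,\eps t)=T\bB_n\ne R\bB_0$ is center-blocking.
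Put $\sigma=\sqrt{t^2-8}$ and $\by=(p,q,\eps\sigma)$, so that $\ip\by\by=0$ and
$\ip\bB\by=\sigma(t-\sigma)>0$. We have $m_y>0$: this is clear if $\eps=1$,
while $m_y>m_B\ge0$ if $\eps=-1$. Let $b=m_y/d_y$. Then $\acc(b)=p/q$ by
Lemma~\ref{lem:null}, and \eqref{eq:dd} gives
\[
 \mu_{\bB,b}(p/q)=\frac{p\,d_y}{d_Bd_y-m_Bm_y}
 =\frac{p\,d_y}{pq-\frac18\ip\bB\by}>\frac{d_y}q=V_b(p/q).\qedhere
\]
\end{proof}

\section{The steps are live}\label{sec:live}

Fix a pre-staircase $(\bx_k)=T\Ss_{\bullet,n}$. Put $t=t_n$ and $\bB=T\bB_n$,
let $a$ be the center of $\bB$, and let $B$ be a curve that realizes $\bB$.
Since the steps are realized, $m_\infty\ge0$. So Lemma~\ref{lem:null} applies
to $\bx_\infty$, and shows that $b=\lim m_k/d_k=m_\infty/d_\infty$ lies in
$[0,1)$ and that $z_\infty=\acc(b)$.

\subsection{The hyperbola through the steps}

Since $\tau_B\ne0$, there are unique real numbers $\beta,\gamma$ with
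\[
 \omega:=L-bE_0=\beta[B]+\gamma[N].
\]
For $z>0$ define
\[
 h(z)=\beta\min(p_B,q_Bz)+\gamma(1+z),\qquad
 \Omega(z)=\beta\wh B+\gamma\wh N=(\omega,h(z)).
\]

\begin{lemma}\label{lem:hyp}
We have $\beta,\gamma>0$, and $\mu_{\bx_k,b}(z_k)=z_k/h(z_k)$ for all $k\ge2$.
At $z=z_\infty$, the vector $\Omega$ is orthogonal to $\wh B$ and $\wh N$, and
$z_\infty/h(z_\infty)=V_b(z_\infty)$.
\end{lemma}
\begin{proof}
For $2\le k\le\infty$, \eqref{eq:orth} gives $\wh\bx_k\cdot\Omega(z_k)=0$, that
is,
\[
 d_k-m_kb=q_k\,h(z_k).
\]
For finite $k$, this and \eqref{eq:mu} give the formula for the obstruction.
For $k=\infty$, use $d_\infty^2-m_\infty^2=p_\infty q_\infty$ to get
$h(z_\infty)=p_\infty/d_\infty$. Thus $\Omega(z_\infty)=\wh\bx_\infty/d_\infty$,
which is orthogonal to $\wh B$ and $\wh N$. Also
$z_\infty/h(z_\infty)=d_\infty/q_\infty=V_b(z_\infty)$.

The linear function $3m-d$ vanishes on $[N]$. Evaluating it on $\omega$ gives
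$\beta\tau_B=\tau_\infty/d_\infty$, so $\beta>0$. Finally, at $z_\infty$ we
have $\beta\,\wh B\cdot\wh N+\gamma\,\wh N^2=0$. There $\wh B\cdot\wh N>0$ and
$\wh N^2<0$ by \eqref{eq:NB} and \eqref{eq:close}. Hence $\gamma>0$.
\end{proof}

The next lemma reduces the comparison with all exceptional classes to a
comparison with two curves.

\begin{lemma}\label{lem:bound}
Let $z\ge1$ be rational, and suppose that $\Omega\cdot\wh B\ge0$ and
$\Omega\cdot\wh N>0$ at $z$. Then $V_b(z)<z/h(z)$ and $c_b(z)\le z/h(z)$.
\end{lemma}
\begin{proof}
The first claim holds because
\[
 1-b^2-h(z)^2/z=\Omega\cdot\Omega
 =\beta\,\Omega\cdot\wh B+\gamma\,\Omega\cdot\wh N>0 .
\]
Next, $\Omega\cdot\wh C\ge0$ for every irreducible curve $C$. This is the
hypothesis if $C$ is $B$ or $N$, and otherwise it follows from
Lemma~\ref{lem:bez}. Given an exceptional class $\bE$ with $d>0$, choose $Z$ as
in Lemma~\ref{lem:RR}. Then
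\[
 0\le\Omega\cdot\wh Z=d-mb-\frac{h(z)}z\,\nu_z(Z)
 \le(d-mb)\Bigl(1-\frac{h(z)}z\,\mu_{\bE,b}(z)\Bigr).
\]
So $\mu_{\bE,b}(z)\le z/h(z)$, and the second claim follows from (F1).
\end{proof}

\begin{prop}\label{prop:live}
Unless $T$ is the identity and the pre-staircase is $\Ss_{u,0}$, every step
$\bx_k$ is live at $(z_k,b)$.
\end{prop}
\begin{proof}
It suffices to check the hypotheses of Lemma~\ref{lem:bound} at $z_k$. For
then, since $\bx_k$ is exceptional, (F1) and Lemma~\ref{lem:hyp} give
$c_b(z_k)=\mu_{\bx_k,b}(z_k)>V_b(z_k)$. Both $\Omega\cdot\wh B$ and
$\Omega\cdot\wh N$ vanish at $z_\infty$, so we need only see how they vary
with $z$.

In the ascending case, $1<z_k<z_\infty<a$. On $(1,a)$ we have
\[
 \Omega\cdot\wh B=\omega\cdot B-q_Bh(z),\qquad
 \Omega\cdot\wh N=\beta(p_B-q_Bz)-\gamma(z+1/z-6).
\]
The first function is nonincreasing and the second is strictly decreasing, as
required.

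In the descending case, $a<z_\infty<z_k$. For $z>a$ the function
$\Omega\cdot\wh B=\omega\cdot B-p_Bh(z)/z$ is increasing, so it is positive at
$z_k$. Put $s=z-a$, and note that $a^2-6a+1=(t^2-8)/q_B^2$. Then \eqref{eq:NB}
gives
\[
 \frac zs\ \Omega\cdot\wh N
 =\beta q_B-\gamma(2a-6)-\gamma\Bigl(s+\frac{t^2-8}{q_B^2\,s}\Bigr).
\]
The right side is strictly increasing for $0<q_Bs\le\sqrt{t^2-8}$. By
\eqref{eq:close}, $q_B(z_k-a)<2\cdot5^{-i}$, and this is less than
$\sqrt{t^2-8}$ if $t\ge5$ or $i\ge1$. So $\Omega\cdot\wh N>0$ at $z_k$ in these
cases. The only descending pre-staircase with $t=3$ and $i=0$ is $\Ss_{u,0}$.
\end{proof}

\begin{rmk}
The inequality $\Omega\cdot\wh N>0$ at a descending step is equivalent to the
slope estimate of \cite[Lem.~4.2.7]{MM}, which has the same exception. For the
Fibonacci staircase $R\Ss_{u,0}$ we have $b=0$, $B=E_0$ and
$\beta=\gamma=1/3$, so the hyperbola is $3z/(1+z)$. \er
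\end{rmk}

\subsection{The remaining staircase}\label{ss:last}

Here we use a degree bound of the kind introduced in \cite{BHM}. In this one
case it leaves only lines and conics.

\begin{prop}\label{prop:last}
Every step $\bx_k$ of $\Ss_{u,0}$ is live at $(z_k,b)$.
\end{prop}
\begin{proof}
The seeds have $(d_0,m_0)=(-2,0)$ and $(d_1,m_1)=(4,3)$, and
$\rho=(3+\sqrt5)/2$. By \eqref{eq:sol}, $m_\infty=3/\sqrt5$ and
$b=3/(7-\sqrt5)\in(0.62,0.63)$. Fix $k\ge2$, drop it from the notation, and put
$e=m-bd$. Applying \eqref{eq:sol} to $e$ and $d$ gives $e=2b\rho^{-k}$ and
$0<d<d_\infty\rho^k$. Hence
\begin{equation}\label{eq:e}
 0<e<0.19,\qquad 0<de<2m_\infty<2.69 .
\end{equation}
The identity
\begin{equation}\label{eq:sq}
 (d-mb)^2=(1-b^2)(d^2-m^2)+(m-bd)^2
\end{equation}
and the bound $e^2<1-b^2$ give $(d-mb)^2<(1-b^2)pq$. That is,
$\mu_{\bx,b}(z)>V_b(z)$.

Suppose that an exceptional class $\bE'=d'L-m'E_0-\sum m'_jE_j$ with $d'>0$ has
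$\mu_{\bE',b}(z)>\mu_{\bx,b}(z)$, and put $e'=bd'-m'$. By the Cauchy--Schwarz
inequality, $(\sum m'_jW_j)^2\le pq\,(d'^2-m'^2+1)$. Since
$\mu_{\bE',b}(z)>V_b(z)$, the identity \eqref{eq:sq} for $d',m'$ then gives
$|e'|<\sqrt{1-b^2}<0.79$.

By (F2) we also have $\sum m'_jW_j\le dd'-mm'$. So our assumption implies
\[
 (dd'-mm')(d-mb)>(d^2-m^2+1)(d'-m'b).
\]
This simplifies to $e\,(d'm-m'd)>d'-m'b$, or equivalently
\[
 d'(1-b^2-e^2)<e'(de-b).
\]
By \eqref{eq:e}, we get $0.56\,d'<0.79\cdot2.07$, so $d'\le2$. Then
\[
 m'(m'-1)+\textstyle\sum m'_j(m'_j-1)=(d'-1)(d'-2)=0,
\]
so that $m'$ and all the $m'_j$ are $0$ or $1$. As $W_j\le q$ and $3b-1<1$, it
follows that
\[
 \tfrac1q\textstyle\sum m'_jW_j\le\sum m'_j=3d'-m'-1\le3(d'-m'b).
\]
Thus $\mu_{\bE',b}(z)\le3$. But $V_b(z)>3$, because $z>7$ and $b>0.62$. This is
a contradiction, so $c_b(z)=\mu_{\bx,b}(z)$ by (F1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\,(iii)}

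Put $\Lambda(z)=z/h(z)$. By Propositions~\ref{prop:live} and~\ref{prop:last},
every step is live, and $c_b(z_k)=\Lambda(z_k)>V_b(z_k)$. Letting $k\to\infty$
and using (F3) and Lemma~\ref{lem:hyp}, we get $c_b(z_\infty)=V_b(z_\infty)$.

It remains to find infinitely many nonsmooth points. On the side of $a$ that
contains the steps, $h$ is an affine function with positive coefficients. So
$\Lambda$ is strictly concave there. Also $\Lambda>V_b$ between any two steps,
because $z(1-b^2)-h(z)^2$ is concave and is positive at the steps.

Let $z<z'<z''$ be the centers of three consecutive steps, and suppose that
$c_b$ has no nonsmooth point above the volume curve in $[z,z'']$. By (F3),
$c_b$ agrees near $z'$ with an affine function $g$. Since $g(z')=\Lambda(z')$
and $\Lambda$ is strictly concave, $g>\Lambda$ on $[z,z')$ or on $(z',z'']$.
On that interval $g>V_b$, so by (F3) and our assumption the equality $c_b=g$
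persists up to its endpoint. This contradicts $c_b=\Lambda$ at $z$ and $z''$.
Hence each such interval $[z,z'']$ contains a nonsmooth point above the volume
curve. These points accumulate at $z_\infty$, and $H_b$ has an infinite
staircase. \qed

\end{document}
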